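\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cAE}{\ensuremath{\forall\exists\RR}}
\newcommand{\cEA}{\ensuremath{\exists\forall\RR}}
\newcommand{\cE}{\ensuremath{\exists\RR}}
\newcommand{\cA}{\ensuremath{\forall\RR}}
\newcommand{\ConvexRange}{\textup{\textsc{ConvexRange}}}
\newcommand{\ConvexImage}{\textup{\textsc{ConvexImage}}}
\newcommand{\Onto}{\textup{\textsc{Onto}}}
\newcommand{\HomQuad}{\ensuremath{\forall}\textup{\textsc{HomQuad}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\T}{\mathsf{T}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\image}{image}
\DeclareMathOperator{\tr}{tr}

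\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Computational Complexity of Convexity of Joint Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the computational complexity of deciding whether the
  joint numerical range of a tuple of Hermitian matrices is convex. For
  two matrices the range is always convex, by the Toeplitz--Hausdorff
  theorem. For the more general question of whether a quadratic map has
  a convex image, Ramana and Goldman proved NP-hardness three decades
  ago. We prove that both problems are complete for $\cAE$, the second
  level of the real polynomial hierarchy, for Hermitian as well as for
  real symmetric matrices. Thus, unless $\cAE=\cEA$, neither convexity
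  nor non-convexity has short certificates, even if certificates may
  contain arbitrary real numbers.

  We also consider the related question of whether a homogeneous real
  quadratic map is surjective, and prove that it is $\cAE$-complete as
  well.
\end{abstract}

\section{Introduction}
The study of numerical ranges goes back to Toeplitz~\cite{Toe18} and
Hausdorff~\cite{Hau19}. The \emph{joint numerical range} of Hermitian
matrices $A_1,\dots,A_k$ is the set of all points
$(u^*A_1u,\dots,u^*A_ku)\in\RR^k$ with $u$ a unit vector. In the
language of quantum mechanics it records the expectation values that
$k$ observables take in pure states, while its convex hull records
those taken in mixed states. The Toeplitz--Hausdorff theorem says that
the range is convex when $k=2$.

The Pauli matrices
\[
  A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  A_2=\begin{pmatrix}0&-\mathrm{i}\\ \mathrm{i}&0\end{pmatrix},\qquad
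  A_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
show that this fails for larger $k$. A unit vector $(\alpha,\beta)$ is
mapped to a point of squared length
$4\abs{\alpha}^2\abs{\beta}^2+(\abs{\alpha}^2-\abs{\beta}^2)^2=1$. The
range is the unit sphere, although each of its projections to a plane
is a solid disc.

For which tuples the range is convex has been studied ever since. It is
convex for three Hermitian matrices of order at least
three~\cite{AP79}. For real quadratic forms there are corresponding
theorems of Dines~\cite{Din41}, Brickman~\cite{Bri61}, and
Polyak~\cite{Pol98}. Conditions that apply to more matrices were given
by Li and Poon~\cite{LP00} and by Gutkin, Jonckheere, and
Karow~\cite{GJK04}. In optimization and control the property is known
as \emph{hidden convexity}. It is the reason behind the S-lemma, and it
makes semidefinite relaxations exact; see the surveys~\cite{HT02,PT07}.

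The algorithmic question was raised by Ramana and Goldman~\cite{RG94},
who proved that it is NP-hard to recognize quadratic maps with a convex
image. Motivated in part by power flow equations, Dymarsky, Gryazina,
Volodin, and Polyak~\cite{DGVP18} developed a randomized test that
searches for certificates of non-convexity. To our knowledge the exact
complexity has remained open. In particular, NP-hardness does not rule
out that every convex instance, or every non-convex instance, has a
short certificate.

We settle the question. The definition of convexity is a
universal-existential sentence over the reals, and so the problem lies
in the class $\cAE$ of problems reducible to deciding such sentences.
We prove that it is complete for this class, already for joint
numerical ranges of Hermitian matrices (Theorem~\ref{THM:Main}). It is
therefore hard for $\Pi_2^{\mathrm p}$, for the existential theory of
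the reals $\cE$, and for its complement $\cA$. Unless $\cAE=\cEA$, no
efficiently constructible criterion for convexity can avoid the
quantifier alternation of the definition, or even reverse it.

Our reduction starts from the completeness of sentences over closed
cubes, which Schaefer and Štefankovič~\cite{SS24} derive from work of
Jungeblut, Kleist, and Miltzow~\cite{JKM24}. It also uses the
deformation by high even powers from the critical point method
(cf.~\cite{BPR06}). The main difficulty is that convexity concerns
\emph{all} right-hand sides. We cannot impose an equation by making it
a coordinate of the map, since the positive instances would then also
have to realize every perturbation of that equation. We instead encode
an equation as the singularity of a $4\times4$ matrix of quaternionic
shape, for which all perturbations can be realized. The universally
quantified variables are encoded by a continuous family of faces of the
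convex hull.

A related property of a quadratic map is surjectivity. Bullo, Cortés,
Lewis, and Martínez~\cite{BCLM02} posed its characterization as an open
problem in control theory. Surjectivity is known to be $\cAE$-complete
for rational maps given by circuits~\cite{BC09} and for polynomial maps
with a prescribed domain and codomain~\cite{SS24}. The case of full
Euclidean spaces is listed as open in~\cite[A44]{SCM24}. We prove
$\cAE$-completeness for homogeneous quadratic maps $\RR^d\to\RR^k$,
with $d$ and $k$ part of the input (Theorem~\ref{THM:Onto}).

\section{Preliminaries}
We write $\norm{\cdot}$ for the Euclidean norm of a vector and the
Frobenius norm of a matrix, and $\opnorm{\cdot}$ for the operator norm.
For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive
semidefinite, and $\lambda_{\max}(A)$ is the largest eigenvalue. The
block diagonal matrix with blocks $A$ and $B$ is $A\oplus B$. All
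reductions are polynomial time many-one reductions.

\subsection{Quadratic Maps and Joint Numerical Ranges}
\begin{definition}
  Hermitian $d\times d$ matrices $A_1,\dots,A_k$ define the
  \emph{Hermitian map} $\Phi:\CC^d\to\RR^k$ given by
  $\Phi(u)=(u^*A_1u,\dots,u^*A_ku)$. Real symmetric matrices define a
  \emph{real quadratic map} $\Phi:\RR^d\to\RR^k$ by the same formula.
  In both cases $\image(\Phi)$ is the set of all values of $\Phi$, and
  the \emph{joint numerical range} is
  $W(\Phi)=\{\Phi(u)\mid\norm{u}=1\}$.
\end{definition}
The input to our problems is the list of matrices, whose entries have
rational real and imaginary parts. The problem $\ConvexRange$ asks
whether $W(\Phi)$ is convex, $\ConvexImage$ asks whether $\image(\Phi)$
is convex, and $\Onto$ asks whether $\image(\Phi)=\RR^k$.

By separating real and imaginary parts, a Hermitian map on $\CC^d$
becomes a real quadratic map on $\RR^{2d}$ with the same image and the
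same joint numerical range. Hardness for Hermitian maps thus implies
hardness for real quadratic maps. The two convexity problems are linked
by the following standard fact.
\begin{lemma}
  \label{LEM:Cone}
  Suppose that there is a linear function $\ell$ with
  $\ell(\Phi(u))=\norm{u}^2$ for all $u$. Then $W(\Phi)$ is convex if
  and only if $\image(\Phi)$ is convex.
\end{lemma}
\begin{proof}
  The set $W(\Phi)$ is the intersection of $\image(\Phi)$ with the
  hyperplane $\ell=1$, and $\image(\Phi)$ consists of the non-negative
  multiples of points of $W(\Phi)$.
\end{proof}

\subsection{The First-Order Theory of the Reals}
A \emph{term} is built from variables and the constants $0$ and $1$ by
addition, subtraction, and multiplication. The class $\cAE$ consists of
the languages that reduce to deciding sentences
$\forall x\in\RR^n\ \exists y\in\RR^m:\psi(x,y)$, where $\psi$ is a
Boolean combination of equations and inequalities between terms. The
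classes $\cEA$, $\cE$, and $\cA$ are defined by the corresponding
quantifier prefixes. The class $\cEA$ consists of the complements of
the languages in $\cAE$. Both contain $\cE$ and $\cA$, and $\cAE$
contains $\Pi_2^{\mathrm p}$.

We use the following result. It is the complementary form of the
equality $\Sigma_2\RR=\mathrm{bc}\text{-}\Sigma_2^{<}\RR$ proved in the
corrected version of~\cite{SS24}, where it is deduced from~\cite{JKM24}.
\begin{theorem}[Schaefer and Štefankovič]
  \label{THM:Cubes}
  It is $\cAE$-complete to decide sentences of the form
  \begin{equation}
    \label{EQ:Cubes}
    \forall x\in[-1,1]^n\ \exists y\in[-1,1]^m:\psi(x,y)\enspace,
  \end{equation}
  where $\psi$ is built by conjunction and disjunction from
  inequalities $\tau\geq0$ with $\tau$ a term.
\end{theorem}

\subsection{Real Quadratic Forms with Parameters}
We first bring these sentences into a homogeneous form.
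\begin{definition}[$\HomQuad$]
  An instance of $\HomQuad$ is a list $g=(g_1,\dots,g_l)$ of quadratic
  forms with integer coefficients in variables
  $(w,y)\in\RR^n\times\RR^m$. It is promised that every real solution
  of $g(w,y)=0$ satisfies $\abs{y_k}\leq\norm{w}$ for all $k$. The
  instance is \emph{positive} if for every $w\in\RR^n$ there is
  $y\in\RR^m$ with $g(w,y)=0$, and \emph{negative} otherwise.
\end{definition}

\begin{proposition}
  \label{PROP:HomQuad}
  $\HomQuad$ is $\cAE$-hard.
\end{proposition}
\begin{proof}
  Take a sentence~(\ref{EQ:Cubes}) with $n\geq1$. We begin with the
  usual translation of $\psi$ into equations. Let $B=2^{\abs{\psi}}$,
  where $\abs{\psi}$ is the length of $\psi$. On the cube, every
  subterm $\tau$ has absolute value at most $B$. Introduce a variable
  $u_\tau$ for each subterm, with the equation $Bu_\tau=\tau$ if $\tau$
  is a variable or a constant, and $Bu_\tau=(Bu_{\tau'})\circ(Bu_{\tau''})$
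  if $\tau=\tau'\circ\tau''$. Introduce a variable $\beta$ for each
  subformula, with the equation $\beta^2=\beta$. For an inequality
  $\tau\geq0$ add $\beta u_\tau=\rho^2$, with $\rho$ a new variable.
  For a conjunction add $\beta=\beta'\beta''$, and for a disjunction
  add $\beta=\beta'+\beta''-\beta'\beta''$, where $\beta'$ and
  $\beta''$ belong to the two parts. For $\psi$ itself add $\beta=1$.

  In a solution, $\beta=1$ implies that the subformula is true.
  Conversely, if $\psi$ holds at a point of the cube, the actual truth
  values give a solution with all new variables in $[-1,1]$. After
  adding the new variables to $y$, we may hence assume that $\psi$ is a
  system of equations $f_i(x,y)=0$ of degree at most~$2$.

  Now let $w=(a_1,b_1,\dots,a_n,b_n)$. Take existential variables $T$,
  $X_j$, $X'_j$, $Y_k$, $Y'_k$ and the homogeneous quadratic equations
  \begin{gather}
    T^2=\norm{w}^2,\qquad X_j^2+(X'_j)^2=T^2,\qquad Y_k^2+(Y'_k)^2=T^2,
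    \label{EQ:Circles}\\
    a_j(T+X_j)=b_jX'_j,\qquad a_jX'_j=b_j(T-X_j),\label{EQ:Angles}\\
    T^2f_i(X/T,Y/T)=0\enspace,\label{EQ:Homogenized}
  \end{gather}
  where the left side of~(\ref{EQ:Homogenized}) is expanded as a
  quadratic form. The promise follows from~(\ref{EQ:Circles}).

  Suppose that the sentence is true, and let $w$ be given. Put
  $T=\norm{w}$ and
  \[
    (x_j,x'_j)=\frac{(b_j^2-a_j^2,\ 2a_jb_j)}{a_j^2+b_j^2}\enspace,
  \]
  or $(x_j,x'_j)=(1,0)$ if $a_j=b_j=0$. Let $y$ be a witness for $x$.
  Then $X=Tx$, $X'=Tx'$, $Y=Ty$, and $Y'_k=T\sqrt{1-y_k^2}$ form a
  solution.

  Suppose instead that the instance is positive, and let
  $x\in[-1,1]^n$. Take a solution for $a_j=\sqrt{1-x_j}$ and
  $b_j=\sqrt{1+x_j}$. Then $T\neq0$. From~(\ref{EQ:Angles}) we get
  $a_j^2(T+X_j)=b_j^2(T-X_j)$, that is, $X_j=Tx_j$. Hence $Y/T$ is a
  witness for $x$.
\end{proof}

With an instance $g$ we associate the non-negative quartic form
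$G=\sum_i g_i^2$.
\begin{lemma}
  \label{LEM:Gap}
  If $g$ is negative, there are $w^\circ\in\RR^n$ and $\gamma>0$ such
  that $G(w^\circ,y)\geq\gamma$ for all $y\in\RR^m$.
\end{lemma}
\begin{proof}
  Choose $w^\circ$ such that $G(w^\circ,\cdot)$ has no real zero. The
  part of degree~$4$ of this polynomial is $G(0,\cdot)$, which is
  positive definite by the promise. Thus $G(w^\circ,y)$ tends to
  infinity with $\norm{y}$, and its infimum is attained.
\end{proof}

\subsection{Complex Varieties with Real Parameters}
Our construction can impose only equations that are holomorphic in the
complex variables, together with a single Hermitian inequality. It also
needs one coordinate that is nonzero on all nonzero solutions. The next
proposition puts $\HomQuad$ into this form.

\begin{definition}
  A \emph{determinantal system} consists of a rational symmetric
  $N\times N$ matrix $H$ and of $2\times2$ matrices
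  $M_1(z,Z),\dots,M_r(z,Z)$ whose entries are linear forms, with
  rational coefficients, in $z\in\CC^N$ and $Z\in\CC^{N\times n}$. For
  $w\in\RR^n$ it defines the closed cone
  \[
    V_w=\{z\in\CC^N\mid\det M_i(z,zw^\T)=0\text{ for }i=1,\dots,r\}\enspace.
  \]
\end{definition}

\begin{proposition}
  \label{PROP:System}
  From an instance $g$ of $\HomQuad$ one can compute in polynomial time
  a determinantal system with the following properties.
  \begin{enumerate}
  \item[(i)] For every $w$, the only $z\in V_w$ with $z_1=0$ is $z=0$.
  \item[(ii)] If $g$ is positive, then for every $w$ there is a nonzero
    $z\in V_w$ with $z^*Hz\leq0$.
  \item[(iii)] If $g$ is negative, then there is $w$ with $\norm{w}=1$
    such that $z^*Hz>0$ for all nonzero $z\in V_w$.
  \item[(iv)] For all $z$ and $Z$ we have
    $\abs{z^*Hz}\leq\frac14\norm{z}^2$ and
    \[
      \sum_{i=1}^r\opnorm{M_i(z,Z)}^2\leq\tfrac1{12}\left(\norm{z}^2+\norm{Z}^2\right)\enspace.
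    \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $w\in\RR^n$, consider the following equations in
  $u=(t,x,y)\in\CC\times\CC^n\times\CC^m$:
  \begin{equation}
    \label{EQ:Critical}
    x=tw,\qquad
    y_k^5+t^2\,\frac{\partial G}{\partial y_k}(x,y)=0\quad(k=1,\dots,m)\enspace.
  \end{equation}
  They are homogeneous in $u$, of degrees $1$ and $5$. If $t=0$ they
  force $u=0$.

  Let $\nu(u)\in\CC^N$ be the vector of all monomials of degree~$6$ in
  $u$, with $t^6$ listed first, and index the coordinates of $z$ by
  these monomials. The image of $\nu$ is the cone over a Veronese
  variety. It is the set of solutions of the equations
  $z_\alpha z_\beta=z_{\alpha'}z_{\beta'}$, taken for all monomials with
  $\alpha\beta=\alpha'\beta'$ (see~\cite[Lecture~2]{Har92}). Each of
  these equations is the vanishing of a $2\times2$ determinant.

  Multiply each equation of~(\ref{EQ:Critical}) by all monomials in $u$
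  that raise its degree to~$6$. This does not change the set of
  solutions. For $z=\nu(u)$, each resulting equation reads
  $\ell(z,zw^\T)=0$ for a rational linear form $\ell(z,Z)$, and we
  represent it by the matrix $\ell(z,Z)I_2$. We have obtained
  polynomially many matrices $M_i$ such that
  \[
    V_w=\{\nu(u)\mid u\text{ satisfies~(\ref{EQ:Critical})}\}\enspace.
  \]
  Property~(i) follows.

  Next, let
  \[
    R(u)=\abs{t}^4\,G\bigl(\re(\bar tx),\re(\bar ty)\bigr)-m\norm{\re(\bar tx)}^6\enspace.
  \]
  This is a real-valued polynomial in $u$ and $\bar u$ with rational
  coefficients, homogeneous of degree~$6$ in each of them. Its
  coefficients thus form a rational symmetric matrix $H$ with
  $R(u)=\nu(u)^*H\nu(u)$. When $t\neq0$ and $x=tw$ we have
  \begin{equation}
    \label{EQ:R}
    R(u)=\abs{t}^{12}\left(G(w,\re(y/t))-m\norm{w}^6\right)\enspace.
  \end{equation}

  Let $g$ be positive and let $w$ be given. Let $y\in\RR^m$ minimize
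  $G(w,y)+\frac16\sum_ky_k^6$. The gradient vanishes at $y$, so
  $u=(1,w,y)$ satisfies~(\ref{EQ:Critical}). Comparing with a real zero
  of $G(w,\cdot)$ and using the promise, we get
  $G(w,y)\leq\frac m6\norm{w}^6$. Hence $R(u)\leq0$, which proves~(ii).

  Let $g$ be negative, and take $w^\circ$ and $\gamma$ from
  Lemma~\ref{LEM:Gap}. For $w=\delta w^\circ$ with $\delta>0$,
  homogeneity gives $G(w,y)\geq\delta^4\gamma$ for all real $y$. For
  small $\delta$ this exceeds $m\norm{w}^6$, and also $\norm{w}\leq1$.
  By~(i) and~(\ref{EQ:R}), we then have $z^*Hz>0$ for all nonzero
  $z\in V_w$. We finally add one more coordinate to $w$, and a column
  to $Z$ that occurs in no $M_i$. This does not affect $V_w$, and the
  new coordinate can be chosen to make $\norm{w}=1$. This proves~(iii).

  Property~(iv) is obtained by dividing $H$ and the matrices $M_i$ by a
  sufficiently large integer of polynomial bit length.
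\end{proof}

\section{Complexity of Convexity}
\label{SEC:Convexity}
We can now state the main result.
\begin{theorem}
  \label{THM:Main}
  $\ConvexRange$ and $\ConvexImage$ are $\cAE$-complete, both for
  Hermitian maps and for real quadratic maps.
\end{theorem}
Membership is immediate. The image is convex if and only if for all
$u$, $u'$ and $\lambda\in[0,1]$ there is $u''$ with
$\Phi(u'')=\lambda\Phi(u)+(1-\lambda)\Phi(u')$. For the joint numerical
range we restrict the three vectors to the unit sphere.

For hardness, fix an instance $g$ of $\HomQuad$ and the determinantal
system given by Proposition~\ref{PROP:System}. From now on $n$ is the
number of columns of $Z$. We construct a Hermitian map $\Phi$ and a
convex set $\calC$ that contains its image. We then show that the image
is all of $\calC$ when $g$ is positive, and that it is not convex when
$g$ is negative.

\subsection{The Construction}
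For $s\in\CC$ and a complex square matrix $M$, define
\[
  L(s,M)=\begin{pmatrix}\bar sI&M\\-M^*&sI\end{pmatrix}\enspace.
\]
When $M$ is a scalar this is the usual matrix of a quaternion. In
general, multiplying out gives
\begin{equation}
  \label{EQ:LL}
  L(s,M)L(s,M)^*=\abs{s}^2I+(MM^*\oplus M^*M)\enspace.
\end{equation}
In particular, $L(s,M)$ is singular if and only if $s=0$ and $M$ is
singular.

The variables of $\Phi$ are
\begin{gather*}
  \xi=(z,b,s_+,s_-,s_1,\dots,s_r)\in\CC^{N+r+3},\qquad
  \Xi\in\CC^{(N+r+3)\times n},\\
  v_0,v_1,\dots,v_r\in\CC^4\enspace.
\end{gather*}
Here $z\in\CC^N$, and $Z$ denotes the first $N$ rows of $\Xi$. Define
the $4\times4$ matrices
\[
  L_0=L(s_+,z_1/2)\oplus L(s_-,b/2),\qquad
  L_i=L(s_i,M_i(z,Z))\quad(i=1,\dots,r)\enspace.
\]
The value of $\Phi$ is the tuple $(p,c,\theta,h,e)$ given by
\begin{equation}
  \label{EQ:Phi}
  \begin{aligned}
    p&=\norm{\xi}^2+\norm{\Xi}^2,&\qquad h_i&=\norm{v_i}^2&&(i=0,\dots,r),\\
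    c&=\re(\Xi^*\xi)\in\RR^n,& e_i&=L_iv_i\in\CC^4&&(i=0,\dots,r),\\
    \theta&=z^*Hz+\abs{s_+}^2-\abs{s_-}^2,
  \end{aligned}
\end{equation}
where each $e_i$ counts as eight real coordinates.

Let us check that this is a Hermitian map. Every column of $L_i$ is
either linear or conjugate-linear in $(\xi,\Xi)$. As coordinates on the
domain we take the entries of $\xi$ and $\Xi$, those entries of $v_i$
that multiply a conjugate-linear column, and the \emph{conjugates} of
the other entries of $v_i$. Every monomial in~(\ref{EQ:Phi}) is then a
coordinate times the conjugate of a coordinate. The real and imaginary
parts of the outputs are therefore Hermitian forms, and their matrices
can be computed in polynomial time. Moreover, $p+\sum_ih_i$ is the
squared norm of the argument, so Lemma~\ref{LEM:Cone} applies to
$\Phi$.

The outputs have the following roles. The pair $(p,c)$ selects the
parameter $w$. Having $e_i=0$ and $h_i>0$ enforces the $i$th equation
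of the system for $i\geq1$, while for $i=0$ it forces a choice between
the variables $(z,s_+)$ and the variables $(b,s_-)$. Finally, $\theta$
tests the Hermitian inequality.

\subsection{A Convex Set Containing the Image}
For $(p,c)$ with $2\norm{c}\leq p$, define
\[
  \mu(p,c)=\frac{p+\sqrt{p^2-4\norm{c}^2}}{2}
  \qquad\text{and}\qquad w(p,c)=\frac{c}{\mu(p,c)}\enspace,
\]
with $w(0,0)=0$. The function $\mu$ is concave, since it is the largest
solution of the convex inequality $\norm{(2\mu-p,2c)}\leq p$. From
$\mu\geq p/2\geq\norm{c}$ and $\mu^2-p\mu+\norm{c}^2=0$ we get
\begin{equation}
  \label{EQ:mu-w}
  \norm{w}\leq1,\qquad c=\mu w,\qquad p=\mu(1+\norm{w}^2)\enspace.
\end{equation}

\begin{lemma}
  \label{LEM:Face}
  Let $p$ and $c$ be given by~(\ref{EQ:Phi}). Then $2\norm{c}\leq p$,
  and $\mu=\mu(p,c)$ and $w=w(p,c)$ satisfy
  \[
    \norm{\Xi-\xi w^\T}^2\leq\mu-\norm{\xi}^2\enspace.
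  \]
  If $\norm{w}=1$, then $\Xi=\xi w^\T$ and $\norm{\xi}^2=\mu$.
\end{lemma}
\begin{proof}
  We have $2\norm{c}\leq2\norm{\Xi}\norm{\xi}\leq p$.
  By~(\ref{EQ:mu-w}),
  \[
    \norm{\Xi-\xi w^\T}^2=(p-\norm{\xi}^2)-2c^\T w+\norm{\xi}^2\norm{w}^2
    =(\mu-\norm{\xi}^2)(1-\norm{w}^2)\enspace.
  \]
  If $\norm{w}<1$, this shows that $\mu-\norm{\xi}^2\geq0$, and the
  inequality follows. If $\norm{w}=1$, it shows that $\Xi=\xi w^\T$, and
  then $2\mu=p=2\norm{\xi}^2$.
\end{proof}

\begin{definition}
  \label{DEF:C}
  The set $\calC$ consists of the tuples $(p,c,\theta,h,e)$ with
  $2\norm{c}\leq p$ for which there are real numbers
  $q_+,q_-,q_1,\dots,q_r$ such that
  \begin{gather}
    \theta=q_+-q_-,\qquad q_++q_-+\sum_{i=1}^rq_i\leq\mu(p,c),\label{EQ:Budget}\\
    \begin{pmatrix}h_i&e_i^*\\e_i&D_i\end{pmatrix}\succeq0\qquad(i=0,\dots,r)\enspace,
    \label{EQ:LMI}
  \end{gather}
  where $D_0=q_+I_2\oplus q_-I_2$ and $D_i=q_iI_4$ for $i\geq1$.
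\end{definition}
These conditions are jointly convex in $(p,c,\theta,h,e,q)$. Thus
$\calC$ is a projection of a convex set, and is itself convex.

\begin{proposition}
  \label{PROP:Contained}
  $\image(\Phi)\subseteq\calC$.
\end{proposition}
\begin{proof}
  Given an argument of $\Phi$, let
  \begin{align*}
    q_\pm&=\abs{s_\pm}^2+\tfrac14\left(\norm{z}^2+\abs{b}^2\right)+\max(\pm z^*Hz,0),\\
    q_i&=\abs{s_i}^2+\opnorm{M_i(z,Z)}^2\enspace.
  \end{align*}
  Then $\theta=q_+-q_-$. By~(\ref{EQ:LL}) we have $L_iL_i^*\preceq D_i$
  for $i=0,\dots,r$. This gives~(\ref{EQ:LMI}), because
  \[
    \begin{pmatrix}h_i&e_i^*\\e_i&L_iL_i^*\end{pmatrix}
    =\begin{pmatrix}v_i^*\\L_i\end{pmatrix}\begin{pmatrix}v_i^*\\L_i\end{pmatrix}^{*}\succeq0\enspace.
  \]
  It remains to bound the sum in~(\ref{EQ:Budget}). Let
  $\Delta=\mu-\norm{\xi}^2$. By Lemma~\ref{LEM:Face} we have
  $\Delta\geq0$ and
  \[
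    \norm{Z}^2\leq2\norm{zw^\T}^2+2\norm{Z-zw^\T}^2\leq2\norm{z}^2+2\Delta\enspace.
  \]
  Property~(iv) now gives
  $\sum_i\opnorm{M_i(z,Z)}^2\leq\frac14\norm{z}^2+\frac16\Delta$, as
  well as $\abs{z^*Hz}\leq\frac14\norm{z}^2$. Therefore
  \[
    \begin{split}
      q_++q_-+\sum_{i=1}^rq_i
      &\leq\abs{s_+}^2+\abs{s_-}^2+\sum_{i=1}^r\abs{s_i}^2
        +\tfrac12\abs{b}^2+\norm{z}^2+\tfrac16\Delta\\
      &\leq\norm{\xi}^2+\Delta=\mu\enspace.
    \end{split}
  \]
\end{proof}

\subsection{Positive Instances}
To reach a prescribed point of $\calC$ we must solve $L_iv_i=e_i$ by a
vector $v_i$ of exactly the prescribed length. The next lemma shows
that a singular matrix $M_i$ makes this possible for every right-hand
side, with $s_i$ depending continuously on $M_i$. The first part of the
proof is the finite-dimensional case of Douglas' lemma~\cite{Dou66}.

\begin{lemma}
  \label{LEM:Fill}
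  Let $K\succeq0$ be a singular matrix. Let $h\geq0$, and let $e$ be a
  vector, with $e=0$ if $h=0$. Put $P=ee^*/h$, or $P=0$ if $h=0$, and
  let $\sigma=\lambda_{\max}(P-K)$. Then $\sigma\geq0$, and for every
  square matrix $L$ with $LL^*=\sigma I+K$ there is $v$ such that
  $Lv=e$ and $\norm{v}^2=h$.
\end{lemma}
\begin{proof}
  Evaluating the form $P-K$ on the kernel of $K$ shows that
  $\sigma\geq0$. If $h=0$ we take $v=0$, so assume $h>0$. By the choice
  of $\sigma$, the matrix $LL^*-P$ is positive semidefinite and
  singular. In particular $e$ is orthogonal to the kernel of $LL^*$,
  and so $e=LL^*a$ for some $a$. The vector $v^\circ=L^*a$ satisfies
  $Lv^\circ=e$ and $a^*e=\norm{v^\circ}^2$. Hence
  \[
    \norm{v^\circ}^2=a^*LL^*a\geq a^*Pa=\norm{v^\circ}^4/h\enspace,
  \]
  which gives $\norm{v^\circ}^2\leq h$.

  If $L$ is singular, we reach squared length $h$ by adding a suitable
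  vector of its kernel to $v^\circ$. If $L$ is invertible, then
  $I-v^\circ(v^\circ)^*/h=L^{-1}(LL^*-P)(L^{-1})^*$ is singular, which
  means that $\norm{v^\circ}^2=h$ already.
\end{proof}

\begin{proposition}
  \label{PROP:Positive}
  If $g$ is positive, then $\image(\Phi)=\calC$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{PROP:Contained} it suffices to find a preimage of
  a given point $(p,c,\theta,h,e)\in\calC$. Let $q$ and $D_i$ be as in
  Definition~\ref{DEF:C}, and let $\mu=\mu(p,c)$ and $w=w(p,c)$.
  By~(\ref{EQ:LMI}) we have $h_i\geq0$, with $e_i=0$ if $h_i=0$. Define
  $P_i$ from $h_i$ and $e_i$ as in Lemma~\ref{LEM:Fill}. Taking Schur
  complements in~(\ref{EQ:LMI}) gives $P_i\preceq D_i$. By
  property~(ii) there is a unit vector $\hat z\in V_w$ with
  $\hat z^*H\hat z\leq0$.

  We define a curve $\xi(\lambda)$ for $\lambda\geq0$. Its coordinates
  $z$ and $b$, and two auxiliary numbers $\alpha_+,\alpha_-\geq0$, are
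  given by
  \[
    (z,b,\alpha_+,\alpha_-)=
    \begin{cases}
      (\lambda\hat z,\ 0,\ \theta-\lambda^2\hat z^*H\hat z,\ 0)&\text{if }\theta\geq0,\\
      (0,\ \lambda,\ 0,\ -\theta)&\text{if }\theta<0.
    \end{cases}
  \]
  In both cases $z\in V_w$ and $z^*Hz+\alpha_+-\alpha_-=\theta$.
  Writing $M_i$ for $M_i(z,zw^\T)$, let
  \begin{align*}
    K_0&=\left(\alpha_++\tfrac14\abs{z_1}^2\right)I_2\oplus\left(\alpha_-+\tfrac14\abs{b}^2\right)I_2,\\
    K_i&=M_iM_i^*\oplus M_i^*M_i\qquad(i=1,\dots,r)\enspace.
  \end{align*}
  All these matrices are positive semidefinite and singular. For $K_0$
  this is because one of its two blocks is zero, and for the others it
  is because $z\in V_w$. Let $\sigma_i=\lambda_{\max}(P_i-K_i)\geq0$,
  and complete the definition of $\xi(\lambda)$ by
  \[
    s_\pm=\sqrt{\sigma_0+\alpha_\pm},\qquad s_i=\sqrt{\sigma_i}\quad(i=1,\dots,r)\enspace.
  \]
  Put $\Xi=\xi(\lambda)w^\T$, so that $Z=zw^\T$. Then
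  $z^*Hz+\abs{s_+}^2-\abs{s_-}^2=\theta$. By~(\ref{EQ:LL}) we have
  $L_iL_i^*=\sigma_iI+K_i$ for $i=0,\dots,r$, so Lemma~\ref{LEM:Fill}
  provides vectors $v_i$ that produce the outputs $h_i$ and $e_i$. The
  two remaining outputs are
  $\norm{\xi(\lambda)}^2(1+\norm{w}^2)$ and $\norm{\xi(\lambda)}^2w$.
  In view of~(\ref{EQ:mu-w}), we only need to find $\lambda$ with
  $\norm{\xi(\lambda)}^2=\mu$.

  Consider $\lambda=0$. For $i\geq1$ we have $K_i=0$, and so
  $\sigma_i\leq q_i$. Let $q_0=\min(q_+,q_-)$. Then
  $\alpha_\pm=\max(\pm\theta,0)=q_\pm-q_0$, and so $K_0=D_0-q_0I$. It
  follows that $\sigma_0\leq q_0$ and $s_\pm^2\leq q_\pm$. Together
  with~(\ref{EQ:Budget}) this gives $\norm{\xi(0)}^2\leq\mu$. On the
  other hand, $\norm{\xi(\lambda)}^2\geq\lambda^2$ for all $\lambda$.
  The largest eigenvalue is a continuous function of the matrix, so
  $\xi(\lambda)$ is continuous, and the intermediate value theorem
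  gives the required $\lambda$.
\end{proof}

\subsection{Negative Instances}
\begin{proposition}
  \label{PROP:Negative}
  If $g$ is negative, then $\image(\Phi)$ is not convex.
\end{proposition}
\begin{proof}
  Let $w$ be the unit vector from property~(iii). Since $V_w$ is a
  closed cone, compactness gives $\eta\in(0,1]$ with
  $z^*Hz\geq\eta\norm{z}^2$ for all $z\in V_w$. For $\vartheta\in\RR$,
  let $\pi(\vartheta)$ be the point with
  \[
    p=2,\qquad c=w,\qquad\theta=\vartheta,\qquad h_i=1,\qquad e_i=0\qquad(i=0,\dots,r)\enspace.
  \]
  The point $\pi(1)$ is in the image. Indeed, let $s_+=1$ be the only
  nonzero coordinate of $\xi$ and let $\Xi=\xi w^\T$. Then every $L_i$
  is singular, and we take $v_i$ to be a unit vector in its kernel.
  Using $s_-$ in place of $s_+$ shows that $\pi(-1)$ is in the image.

  Now consider any preimage of a point $\pi(\vartheta)$. Here
  $\mu(p,c)=1$ and $w(p,c)=w$, so Lemma~\ref{LEM:Face} gives
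  $\norm{\xi}=1$ and $Z=zw^\T$. Every $L_i$ is singular, since
  $L_iv_i=0$ and $v_i\neq0$. For $i\geq1$ this means that $s_i=0$ and
  that $M_i(z,zw^\T)$ is singular. Hence $z\in V_w$. For $i=0$ it means
  that $s_+=z_1=0$ or $s_-=b=0$.

  In the first case $z=0$ by property~(i), and thus
  $\vartheta=-\abs{s_-}^2\leq0$. In the second case
  $\norm{z}^2+\abs{s_+}^2=1$, and thus
  $\vartheta=z^*Hz+\abs{s_+}^2\geq\eta$. So $\pi(\eta/2)$ is not in the
  image, although it lies on the segment from $\pi(-1)$ to $\pi(1)$.
\end{proof}

By Propositions~\ref{PROP:Positive} and~\ref{PROP:Negative}, the image
of $\Phi$ is convex if and only if $g$ is positive. By
Lemma~\ref{LEM:Cone} the same holds for $W(\Phi)$. Together with
Proposition~\ref{PROP:HomQuad} this proves hardness for Hermitian maps,
and hence for real quadratic maps. The proof of Theorem~\ref{THM:Main}
is complete.

The convex hull of $\image(\Phi)$ is the set of all points
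$(\tr A_1X,\dots,\tr A_kX)$ with $X\succeq0$. The theorem can therefore
be read as a statement about semidefinite relaxations.
\begin{corollary}
  Given Hermitian or real symmetric matrices $A_1,\dots,A_k$, it is
  $\cAE$-complete to decide whether, for every $a\in\RR^k$ for which the
  system
  \[
    \tr A_jX=a_j\quad(j=1,\dots,k),\qquad X\succeq0
  \]
  is feasible, it has a solution of rank at most one.
\end{corollary}
It also limits the form that a criterion for convexity can take.
\begin{corollary}
  Unless $\cAE=\cEA$, neither $\ConvexRange$ nor $\ConvexImage$ belongs
  to $\cEA$. In particular, they then belong neither to $\cE$ nor to
  $\cA$.
\end{corollary}
\begin{proof}
  Membership in $\cEA$ would give $\cAE\subseteq\cEA$, and taking
  complements gives the reverse inclusion.
\end{proof}

\section{Complexity of Surjectivity}
A quadratic map whose image is all of $\RR^k$ has no definite linear
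combination of its coordinates, so the construction of
Section~\ref{SEC:Convexity} does not apply. On the other hand,
preimages may now be arbitrarily large, and this lets us absorb
perturbations of the equations by scaling.

\begin{theorem}
  \label{THM:Onto}
  $\Onto$ is $\cAE$-complete for real quadratic maps.
\end{theorem}
\begin{proof}
  Membership is clear from the definition. Let $g=(g_1,\dots,g_l)$ be
  an instance of $\HomQuad$ in $n+m$ variables. Take real variables
  $t,a,s,x_0,\rho\in\RR$, $x\in\RR^n$, $y\in\RR^m$, $u,v\in\RR^l$, and
  $f\in\RR^{n+2l+2}$. Define $\Psi=(ta,\ ts,\ \Psi_0+sf)$, where
  \[
    \Psi_0=\left(ax_0,\ ax,\ g(x,y)-tu,\ x_0u-tv,\ \norm{v}^2+\rho^2-t^2\right)\enspace.
  \]
  All coordinates of $\Psi$ are quadratic forms.

  Consider a target $(\alpha,\beta,\omega)$. If $\beta\neq0$ we take
  $t=1$, $a=\alpha$, and $s=\beta$. If $\alpha=\beta=0$ we take $t=0$
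  and $s=1$. In both cases $s\neq0$, and we reach the target by
  choosing $f$.

  It remains to treat $\alpha\neq0$ and $\beta=0$. Write
  $\omega=(\alpha\kappa,\alpha w,e,e',e'')$ according to the five
  blocks of $\Psi_0$. The preimages of the target are exactly the
  points with $t\neq0$, $s=0$, $a=\alpha/t$, $x_0=t\kappa$, $x=tw$, and
  \begin{equation}
    \label{EQ:Onto}
    g(tw,y)-tu=e,\qquad t(\kappa u-v)=e',\qquad\norm{v}^2+\rho^2-t^2=e''\enspace.
  \end{equation}

  Suppose that $g$ is positive, and choose $y^\circ$ with
  $g(w,y^\circ)=0$. For every $t>0$, the first two equations hold with
  $y=ty^\circ$, $u=-e/t$, and $v=-(\kappa e+e')/t$. For large $t$ we
  have $t^2+e''-\norm{v}^2\geq0$, and the third equation can be solved
  for $\rho$. Thus $\Psi$ is surjective.

  Suppose that $g$ is negative, and take $w^\circ$ and $\gamma$ from
  Lemma~\ref{LEM:Gap}. Choose the target with $w=w^\circ$,
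  $\kappa^2>1/\gamma$, and $e$, $e'$, $e''$ all zero. A solution
  of~(\ref{EQ:Onto}) would satisfy $\kappa g(w^\circ,y/t)=v/t$ and
  $\norm{v/t}\leq1$. This gives $G(w^\circ,y/t)\leq1/\kappa^2<\gamma$, a
  contradiction. Thus $\Psi$ is not surjective.
\end{proof}

\section{Conclusion}
Convexity of joint numerical ranges, convexity of images of quadratic
maps, and surjectivity of quadratic maps are all $\cAE$-complete. Our
reductions use a number of matrices that grows with the instance, and
they leave open how the complexity depends on this number when it is
treated as a parameter. They also give no useful lower bound on the
size of the hole in a negative instance. It would be interesting to
classify the approximate problem of distinguishing a convex joint
numerical range from one that is far from its convex hull in Hausdorff
distance. Finally, the maps of Theorem~\ref{THM:Onto} have more
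variables than coordinates, and we do not know whether surjectivity
remains $\cAE$-hard for quadratic maps from $\RR^d$ to itself.

\end{document}
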